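\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}
\newcommand\I{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gilbreath's conjecture with little randomness]{Gilbreath's conjecture for random models:\\ linear growth with very little randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chase, Hunter and Tao proved the analogue of Gilbreath's conjecture for independent random integers $a_n\le\delta n$ that escape every $2$-separated set with probability at least $\eps$, where $\delta$ depends on $\eps$. We show that $\delta$ can be taken to be an absolute constant, and that the same constant works when $\eps$ decays like $n^{-1/5}$. If both parities of $a_n$ have probability bounded below, then $\eps$ may decay like $n^{-\theta}$ for any $\theta<1$, and this exponent is optimal. These results come from an inverse theorem in which only the parities of the $a_n$ are random. We also show that $2$-separated sets cannot be replaced by residue classes.
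\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gilbreath arrays}

The \emph{Gilbreath array} of a sequence $a_1,a_2,\dots$ of non-negative integers is given by
$$a_{(0,j)}=a_j,\qquad a_{(i+1,j)}=|a_{(i,j)}-a_{(i,j+1)}|.$$
We say that the sequence has the \emph{Gilbreath property} if $a_{(n-1,1)}\in\{0,1\}$ for all sufficiently large $n$. The conjecture of Proth and Gilbreath says that this holds, with no exceptional $n$, when $a_n=\frac{p_{n+2}-p_{n+1}}2-1$ and $p_n$ is the $n^{\mathrm{th}}$ prime. It is open; see \cite{odlyzko} for numerical evidence.

There are two simple ways for a sequence to fail the Gilbreath property. A very large term may reach the left diagonal before it has been worn down, or the array may get stuck in the multiples of some $d\ge2$. This paper concerns how much randomness is needed to prevent the second failure, when the terms are nearly large enough to cause the first.

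\subsection{Gilbreath's conjecture for random models}

Chase \cite{chase} proved the Gilbreath property for independent uniform variables with very slowly growing ranges. Chase, Hunter and Tao \cite{cht} reached linear growth and general distributions, which covers the Cram\'er model. Call $A\subset\Z$ \emph{$2$-separated} if it contains no two consecutive integers, and put
$$\eps_n:=1-\sup\{\P(a_n\in A): A\text{ is $2$-separated}\}.$$

\begin{theorem}[{\cite[Theorem 1.3]{cht}}]\label{thm-cht}
For each $\eps>0$ there is $\delta=\delta(\eps)>0$ with the following property. If $a_1,a_2,\dots$ are independent non-negative random integers, $\eps_n\ge\eps$ for all large $n$, and almost surely $a_n\le\delta n$ for all large $n$, then the Gilbreath property holds almost surely.
\end{theorem}

The proof is a union bound over ``towers'' of $\{0,d\}$-valued triangles. For $a_1,\dots,a_n\le D$, the resulting estimate \cite[Proposition 4.1]{cht} is non-trivial only if
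\begin{equation}\label{old}
D\log(2+n/D)\ll\eps_1+\dots+\eps_n .
\end{equation}
It thus gives $\delta(\eps)$ of order $\eps/\log(1/\eps)$, and for $\eps_n=n^{-\theta}$ it requires $a_n\ll n^{1-\theta}/\log n$. Perez Ibarra and Flores Rodriguez \cite{pf} have adapted the method to the dependent gaps of Granville's model. They count the same towers, and have a similar trade-off between growth and randomness (their hypothesis (H4)).

Our first result removes this trade-off. Throughout, $\delta_0>0$ denotes the absolute constant supplied by Theorem \ref{thm-det} below.

\begin{theorem}[Uniform growth bound]\label{thm-main}
Let $a_1,a_2,\dots$ be independent non-negative random integers. Suppose that $\eps_n\ge n^{-1/5}$ for all large $n$, and that almost surely $a_n\le\delta_0n$ for all large $n$. Then the Gilbreath property holds almost surely. In particular, Theorem \ref{thm-cht} holds with $\delta=\delta_0$ for every $\eps>0$.
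\end{theorem}

We prove a more general statement, in which the even and odd integers are treated apart from the other $2$-separated sets. Let $h(\gamma):=-\gamma\log_2\gamma-(1-\gamma)\log_2(1-\gamma)$.

\begin{theorem}[General random models]\label{thm-general}
Let $0<\gamma<1/2$ and $h(\gamma)<\beta<1$. Let $a_1,a_2,\dots$ be independent non-negative random integers such that:
\begin{itemize}
\item[(i)] almost surely, $a_n\le\delta_0n$ for all large $n$;
\item[(ii)] $\eps_1+\dots+\eps_n\ge n^\beta$ for all large $n$;
\item[(iii)] $n^{-\gamma}\le\P(a_n\text{ is odd})\le1-n^{-\gamma}$ for all large $n$.
\end{itemize}
Then the Gilbreath property holds almost surely.
\end{theorem}

To deduce Theorem \ref{thm-main}, take $\gamma=1/5$ and $\beta=3/4$. Both parity classes are $2$-separated, so (iii) holds, and $h(1/5)=0.7219\ldots<3/4<4/5$.

If the probability in (iii) stays away from $0$ and $1$, then every $\beta\in(0,1)$ is admissible. Linear growth is then allowed when $\eps_n=n^{-\theta}$ for any $\theta<1$. It is also allowed when $\eps_j$ is bounded below for just $n^{0.01}$ of the indices $j\le n$ and vanishes for the rest. In the latter case \eqref{old} stops short of $D=n^{0.01}$.

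Our constant $\delta_0$ is small. When $\eps_n$ is close to its largest possible value $1/2$, a short separate argument gives a much better one. The estimate of \cite{cht} requires $\delta<1/25$ in this case.

\begin{proposition}[An explicit constant]\label{prop-explicit}
Theorem \ref{thm-cht} holds with $\eps=0.499$ and $\delta=1/5$.
\end{proposition}

This applies, for instance, to $a_n$ uniform on $\{0,\dots,f(n)-1\}$ with $500\le f(n)\le n/5$ for large $n$.

\subsection{An inverse theorem}

Most of the proof of Theorem \ref{thm-general} uses no randomness beyond that of the parities. The terms themselves may be chosen by an adversary who has seen all the parities. A \emph{block} is a set of consecutive locations in one row of the array.

\begin{theorem}[Inverse theorem for random parities]\label{thm-inverse}
Let $0<\gamma<1/2$ and $h(\gamma)<\beta<1$. Let $\xi_1,\xi_2,\dots$ be independent bits with $n^{-\gamma}\le\P(\xi_n=1)\le1-n^{-\gamma}$ for all large $n$. Then almost surely the following holds for all large $n$.

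Let $a_1,\dots,a_n$ be any non-negative integers with $a_j\equiv\xi_j\pmod2$ and $a_j\le\delta_0j+n^\beta$ for all $j$, and suppose that $a_{(n-1,1)}\ge2$. Then their array contains a family of at most $3n^\beta$ blocks such that:
\begin{itemize}
\item the entries of each block have a common divisor in $[2,3n^\beta]$;
\item all but $O(n^\beta)$ of the integers $1,\dots,n$ have the form $i+j$ with $(i,j)$ in one of the blocks.
\end{itemize}
\end{theorem}

Here is an outline of the proof. We climb from $(n-1,1)$ to the top row through increasing values, as in a tower, but keep as far left as we can. Suppose that we arrive at $a_j$ with a value $V\le a_j$. Only runs of zeroes push us to the right. Since the parities are random, the total length of these runs is bounded by the information needed to locate them, which is about $\sum\log H$, summed over the heights $H$ of the triangles crossed.

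The main task is to bound this sum by $O(V)$, up to a small error. We show that two tall triangles in close succession force either an unlikely parity pattern or a ``shortcut'', along which the value grows linearly. A path that takes a shortcut whenever it can therefore crosses few tall triangles. This gives $j\ll V+n^\beta$ with an absolute constant. As $V\le\delta_0j+n^\beta$, the whole path has only $O(n^\beta)$ steps.

\subsection{Limits of the results}

The next theorem shows which of our hypotheses cannot be relaxed.

\begin{theorem}[Counterexamples]\label{thm-counter}
In each of the following cases there are independent non-negative random integers $a_n$ that obey the stated conditions for all large $n$, but almost surely fail the Gilbreath property.
\begin{itemize}
\item[(a)] $a_n\le\delta n$ and $\eps_n=1/2$, for any given $\delta>1/2$.
\item[(b)] $a_n\le\delta n$, $\eps_n\ge n^{-\gamma}$ and $\eps_1+\dots+\eps_n\gg n/\log n$, for any given $\delta>0$ and $\gamma>1/2$.
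\item[(c)] $a_n\le3$, $\P(a_n\text{ is odd})=1/2$ and $\sum_n\eps_n=\infty$.
\item[(d)] The $a_n$ are uniformly bounded, $\P(a_n\text{ is odd})=1/2$, and $\P(a_n\in r+d\Z)\le3/4$ for all integers $r$ and $d\ge2$.
\end{itemize}
\end{theorem}

So in Theorem \ref{thm-general} the linear growth rate is optimal up to an absolute constant, the bound $1/2$ on $\gamma$ cannot be raised, and (ii) cannot be weakened to divergence of the series. The exponent $\theta$ above cannot exceed $1$ either. Indeed, for $n\ge2$ let $a_n$ equal $1$ with probability $n^{-\theta}$, and let all other values be uniform on $\{0,3\}$. Then $\eps_n=n^{-\theta}$ for large $n$, but with positive probability no $1$ occurs, and then the left diagonal almost surely contains infinitely many $3$'s.

The ideal form of Theorem \ref{thm-main} would allow every constant below $1/2$ in place of $\delta_0$, and every exponent below $1/2$ in place of $1/5$. We do not prove this. We also do not decide whether superlinear growth is possible for uniform variables with a regularly growing range; the gap noted in \cite[Remark 4.5]{cht} remains open for such models.

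\subsection{Sources of the arguments}

Lemma \ref{lem-step} is a form of \cite[Lemma 3.3]{chase}, and iterating it is a variant of the tower construction of \cite{cht}. The idea of climbing parallel to the side of a large triangle, used in Lemma \ref{lem-wedge}, comes from \cite[Lemmas 5.7 and 5.8]{cht}. Lemma \ref{lem-weight} is due to Massey, Costello and Justesen \cite{mcj}, and Lemma \ref{lem-sep} is from \cite{cht}. We include proofs of all of these.

\section{Notation}

We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $|X|\le CY$ for a constant $C$. In Section \ref{sec-det} all such constants are absolute.

\subsection{Locations}

We label an entry by the interval of initial data on which it depends. Thus a \emph{location} is a pair $p=[l,r]$ with $1\le l\le r$, and its \emph{value} is $a_p:=a_{(r-l,l)}$. It has \emph{left position} $l(p):=l$, \emph{right position} $r(p):=r$ and \emph{depth} $i(p):=r-l$. For $l<r$ the recursion reads
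\begin{equation}\label{rec}
a_{[l,r]}=|a_{[l,r-1]}-a_{[l+1,r]}|.
\end{equation}
The two locations on the right are the \emph{parents} of $p$. The \emph{larger parent} is the one with the larger value, with ties broken arbitrarily. Its value is $a_p$ plus the value of the other parent.

Let $\nabla_p$ be the set of locations $[l',r']$ with $l(p)\le l'\le r'\le r(p)$, and let $\nabla_n:=\nabla_{[1,n]}$. We use the metric
$$\dist(p,q):=\max(|l(p)-l(q)|,\,|i(p)-i(q)|).$$
A \emph{segment} of length $z$ is a set $\{[l,r],[l+1,r],\dots,[l+z-1,r]\}$. A set of locations is \emph{$A$-valued} if all its values lie in $A$.

If a block is $d\Z$-valued, then by \eqref{rec} so is the triangle beneath it. In particular, a block of $z$ zeroes produces a segment of $z$ zeroes, namely the right side of that triangle.

\subsection{Ladders}

Put $\lambda(x):=\log_2(1+x)$. This function is increasing and subadditive, and $\lambda(x)\le x$ for integers $x\ge0$.

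A \emph{ladder} is a finite sequence of locations with strictly decreasing depths. Its \emph{cost} is a sum over consecutive pairs $q,q'$. The pair contributes $0$ if $q'=[l(q)+1,r(q)]$, and $\lambda(\dist(q,q'))$ otherwise. A segment is thus a ladder of cost zero. By subadditivity, deleting one location from a ladder increases its cost by at most $2$.

\begin{definition}[Resistance]
Let $K:=21$. The array on $\nabla_n$ is \emph{$E$-resistant} if every ladder in $\nabla_n$ of cost $c$, having $m$ locations of which $u$ have non-zero value, satisfies
\begin{equation}\label{resist}
m\le K(c+u+E).
\end{equation}
A segment of length $Y$ is \emph{light} if at most $Y/(2K)$ of its values are non-zero.
\end{definition}

\subsection{Roofs, steps and shortcuts}

Let $p$ be a location with $d:=a_p\ge2$. Let $t(p)$ be the least depth at which the row of $\nabla_p$ is $d\Z$-valued. We call this row the \emph{roof} of $p$; it is a block of length $H(p):=i(p)-t(p)+1$. The triangle
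$$T(p):=\{[l,r]\in\nabla_p:\ (l-l(p))+(r(p)-r)<H(p)\}$$
between the roof and $p$ is $d\Z$-valued. Since $a_p\ne0$, the roof has a non-zero entry.

If $t(p)\ge1$, the \emph{left step} from $p$ leads to the larger parent of the leftmost non-zero entry of the roof. The \emph{right step} is defined in the same way from the rightmost non-zero entry.

\begin{lemma}[Steps]\label{lem-step}
If a left or right step leads from $p$ to $p'$, then $p'\in\nabla_p$, $a_{p'}>a_p$, and $\dist(p,p')=i(p)-i(p')=H(p)$. For a left step, $l(p')\le l(p)+z+1$, where $z$ is the number of zeroes at the left end of the roof. For a right step, $r(p')\ge r(p)-z'-1$, where $z'$ is the number of zeroes at its right end.
\end{lemma}

\begin{proof}
The entries in the row of $\nabla_p$ above the roof are all congruent modulo $d$. By the minimality of $t(p)$ they are not multiples of $d$, so none of them vanishes. A non-zero roof entry is at least $d$, so its larger parent exceeds $d$. The other claims follow from the definitions.
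\end{proof}

Finally, when working in $\nabla_n$, a \emph{shortcut} from $p$ is a location $p'\in\nabla_n$ with
$$i(p')<i(p),\qquad l(p')\ge l(p),\qquad a_{p'}-a_p\ge\frac{\dist(p,p')}{10K}.$$
We do not require $p'$ to lie in $\nabla_p$.

\section{Deterministic arguments}\label{sec-det}

This section proves the following result.

\begin{theorem}[Deterministic inverse theorem]\label{thm-det}
There are absolute constants $\delta_0>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $E\ge\log^{13}n$. Let $a_1,\dots,a_n$ be non-negative integers with $a_j\le\delta_0j+E$ for all $j$, whose array is $E$-resistant and has $a_{[1,n]}\ge2$. Then there are at most $3E$ blocks in $\nabla_n$, each $d\Z$-valued for some $2\le d\le3E$ depending on the block, such that all but $O(E)$ of the integers $1,\dots,n$ are right positions of locations in these blocks.
\end{theorem}

\subsection{Two tall triangles}

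We first examine what happens when one tall triangle ends just above the roof of another.

\begin{lemma}[Shortcut or light segment]\label{lem-wedge}
Let $Y\ge64$ be an even integer and $X:=Y^6$. Suppose that $p,q\in\nabla_n$ satisfy
\begin{gather*}
X\le a_p<a_q\le a_p+Y,\qquad H(p)\ge Y^3,\qquad H(q)\ge X,\\
0\le l(q)-l(p)\le Y,\qquad 1\le t(p)-i(q)\le Y^4 .
\end{gather*}
Then either there is a shortcut from $q$, or $\nabla_n$ contains a light segment of length $Y$ all of whose locations are within distance $X$ of $q$.
\end{lemma}

\begin{proof}
Write $q=[l_0,r_0]$, $d:=a_q$ and $t:=t(p)$. Put $l_1:=l(p)+Y^3-1$ and $r_1:=l_1+t$. Then $[l_1,r_1]$ lies in the roof of $p$, and $0<r_1-r_0\le2Y^4$. Consider the box
$$B:=\{[l,r]:\ l_0\le l\le l_0+X/2,\ r_0\le r\le r_1\}.$$
Since $i(q)\ge X-1$, its elements are locations of $\nabla_n$ of depth at least $X/2-1$. They lie within distance $X/2$ of $q$.

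Suppose that $B$ contains a value of at least $d+X/(10K)$. Passing from there to the larger parent $2Y^4+1$ times, we reach a location of depth less than $i(q)$, left position at least $l_0$, and distance at most $X$ from $q$. This is a shortcut.

We may therefore assume that all values in $B$ are less than $d+X/(10K)$, and that $B$ contains no light segment of length $Y$. We shall reach a contradiction. As $d+X/(10K)\le2a_p$, our assumptions imply:
\begin{itemize}
\item[(A)] if $e\ge a_p$, then any non-zero multiple of $e$ occurring in $B$ equals $e$;
\item[(B)] $B$ contains no segment of $Y$ zeroes, and hence no block of $Y$ zeroes.
\end{itemize}

\emph{Step 1: finding a wall.} Let $S_r$ be the segment formed by the locations of $B$ with right position $r$. Since $S_{r_0}\subset T(q)$, it is $\{0,d\}$-valued by (A). Let $\rho\le r_1$ be maximal such that $S_{r_0},\dots,S_\rho$ are all $\{0,d\}$-valued.

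The locations $[l,l+t]$ with $l_0\le l\le l_1$ lie both in $B$ and in the roof of $p$. By (A) and (B), any $Y$ consecutive ones include the value $a_p$, which is not in $\{0,d\}$. Applying this to the first $Y$ of them gives
\begin{equation}\label{rho}
\rho<l_0+t+Y-1\le r_1-Y^3+2Y .
\end{equation}
Applying it to the last $Y$ gives $u_0\in B$ with value $a_p$, with $r(u_0)>r_1-Y$ and $l(u_0)\le l_0+Y^3$.

By (A) and the maximality of $\rho$, some value on $S_{\rho+1}$ is not a multiple of $d$. By \eqref{rec}, consecutive values on $S_{\rho+1}$ agree modulo $d$ up to sign. So no value on $S_{\rho+1}$ is a multiple of $d$.

\emph{Step 2: climbing beside the wall.} We claim that successive right steps from $u_0$ give locations $u_k\in B$, for $0\le k\le Y+1$, with
\begin{equation}\label{uk}
a_{u_k}\ge a_p+k,\qquad r(u_k)\ge r_1-(k+1)Y,\qquad l(u_k)\le l_0+3(k+1)Y^4 .
\end{equation}
By \eqref{rho} and $Y\ge64$, these bounds imply $r(u_k)>\rho$ and $l(u_k)\le l_0+X/10$.

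Suppose that $u_k$ has been constructed for some $k\le Y$, and let $e:=a_{u_k}$. If $H(u_k)\ge r(u_k)-\rho+Y$, then $T(u_k)$ contains $[l,\rho]$ and $[l,\rho+1]$ for $l(u_k)\le l<l(u_k)+Y$. By (B), one of these locations on $S_\rho$ has value $d$. Hence $e$ divides $d$, and $e=d$ by (A). But then $S_{\rho+1}$ contains a multiple of $d$, which is false. Therefore
$$H(u_k)<r(u_k)-\rho+Y\le3Y^4 .$$
In particular $t(u_k)\ge1$, and the right side of $T(u_k)$ lies in $B$. By (B), the roof of $u_k$ has fewer than $Y$ zeroes at its right end. Lemma \ref{lem-step} now gives \eqref{uk} for $u_{k+1}$, and also $u_{k+1}\in B$. This proves the claim.

\emph{Step 3: linear growth.} The value of $u_{Y+1}$ exceeds $d$. Starting there, move to the larger parent repeatedly until the left position reaches $l_0+X/2$. The values visited all exceed $d$, so the walk never meets $S_\rho$, and it stays in $B$.

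The walk makes at least $2X/5$ moves of the form $[l,r]\to[l+1,r]$. Each increases the value by the value of the location $[l,r-1]\in B$. These locations form at most $2Y^4$ segments, one for each $r$. After discarding at most $2Y^5\le X/10$ of the locations, we can cut the rest into segments of length $Y$. None of these is light, so the total increase exceeds $\frac{3X}{10}\cdot\frac1{2K}>\frac X{10K}$. This contradicts our upper bound on the values in $B$.
\end{proof}

\subsection{A path to the top row}

Assume the hypotheses of Theorem \ref{thm-det}, with $\delta_0$ and $n_0$ to be chosen. Set $p_0:=[1,n]$. Given $p_m$, let $p_{m+1}$ be a shortcut from $p_m$ if one exists. If there is none, take the left step when $t(p_m)\ge1$, and stop when $t(p_m)=0$. The depths decrease, so we obtain a finite path $p_0,\dots,p_k$. Along it the values strictly increase and the left positions do not decrease.

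Let $\I$ be the set of $m\in\{0,\dots,k\}$ for which $p_m$ has no shortcut; thus $k\in\I$. For $m\in\I$, let $z_m$ be the number of zeroes at the left end of the roof of $p_m$. Put $D_m:=\dist(p_m,p_{m+1})$ for $m<k$ and $D_k:=H(p_k)$, so that $D_m=H(p_m)$ for all $m\in\I$. Define
$$V:=a_{p_k},\qquad j:=l(p_k)+z_k,\qquad \Lambda:=\sum_{m=0}^k\lambda(D_m),\qquad Q:=V+\Lambda+E .$$
The roof of $p_k$ lies in the top row, and $a_j$ is its first non-zero entry. Hence
\begin{equation}\label{basic}
k+1\le V\le a_j,\qquad \sum_{m\notin\I}D_m\le10KV .
\end{equation}

\begin{lemma}[Drift]\label{lem-drift}
We have $j\ll Q$.
\end{lemma}

\begin{proof}
For each $m\in\I$, the triangle $T(p_m)$ contains a segment of $z_m$ zeroes, lying within distance $D_m$ of $p_m$. These triangles occupy disjoint ranges of depths, so the non-empty segments join to form a ladder. If consecutive segments have indices $m<m'$, the link between them has length at most $D_m+(D_m+\dots+D_{m'-1})+D_{m'}$. The ladder thus costs at most $3\Lambda$, and \eqref{resist} gives $\sum_{m\in\I}z_m\le K(3\Lambda+E)$. By Lemma \ref{lem-step} and \eqref{basic},
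$$j\le1+\sum_{m\notin\I}D_m+\sum_{m\in\I}(z_m+1)\ll Q.$$
\end{proof}

\begin{lemma}[Few tall triangles]\label{lem-tall}
If $Y$ is an even integer exceeding a suitable absolute constant, then
$$M(Y):=\#\{m\in\I: D_m\ge3Y^6\}\ll Y^6+Q/Y .$$
\end{lemma}

\begin{proof}
Let $X:=Y^6$. Fewer than $X$ indices have $a_{p_m}<X$. Let $m_1<\dots<m_N$ be the other indices counted by $M(Y)$.

The integers $F_m:=l(p_m)+10Ka_{p_m}$ strictly increase, and $F_k\ll Q$ by Lemma \ref{lem-drift}. Hence all but $O(Q/Y)$ of the indices $2\le s\le N$ satisfy
\begin{equation}\label{close}
F_{m_s}-F_{m_{s-1}}\le Y .
\end{equation}
It suffices to show that the number $N'$ of such $s$ is $O(Q/Y)$.

Fix one such $s$. Let $m<m_s$ be the largest element of $\I$ with $D_m\ge Y^3$, so that $m\ge m_{s-1}$. We check that Lemma \ref{lem-wedge} applies to $p:=p_m$ and $q:=p_{m_s}$. By \eqref{close}, we have $X\le a_p<a_q\le a_p+Y$ and $0\le l(q)-l(p)\le Y$, and at most $Y-1$ indices $m'$ lie strictly between $m$ and $m_s$. Each of them has $D_{m'}\le Y^3$. For $m'\in\I$ this follows from the choice of $m$, and otherwise $D_{m'}\le F_{m'+1}-F_{m'}\le Y$. Since $t(p)=i(p_{m+1})+1$, we obtain $1\le t(p)-i(q)\le Y^4$.

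There is no shortcut from $q$, so there is a light segment of length $Y$ within distance $X$ of $q$. The depths of $p_{m_1},\dots,p_{m_N}$ drop by at least $3X$ each time. The $N'$ light segments therefore join to form a ladder, of cost at most $\Lambda+N'\lambda(2X)$. By \eqref{resist},
$$N'Y\le K\Big(\Lambda+N'\lambda(2X)+\frac{N'Y}{2K}+E\Big).$$
For large $Y$ we have $K\lambda(2X)\le Y/4$, and so $N'\le4K(\Lambda+E)/Y$.
\end{proof}

\subsection{Conclusion of the argument}

Let $Y_1$ be a large constant power of two, and let $Y_2$ be the power of two in $[\log^2n,2\log^2n)$. We take $n_0$ large enough that $Y_2>Y_1$. Group the indices in $\I$ by the size of $D_m$, which is at most $n$. With $Y$ running over powers of two, \eqref{basic} gives
$$\Lambda\le10KV+V\lambda(3Y_1^6)+\sum_{Y_1\le Y<Y_2}M(Y)\lambda\big(3(2Y)^6\big)+M(Y_2)\lambda(n).$$
By Lemma \ref{lem-tall} and $E\ge\log^{13}n$, it follows that
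$$Q\ll V\log Y_1+E+Q\Big(\frac{\log Y_1}{Y_1}+\frac1{\log n}\Big),$$
where the implied constant does not depend on $Y_1$. Fix $Y_1$, and then $n_0$, so large that the last term can be absorbed into the left side. Then $Q\ll V+E$, and Lemma \ref{lem-drift} gives
$$j\le C(V+E)$$
for an absolute constant $C$. We have not yet used the growth hypothesis, so we are free to set $\delta_0:=1/(2C)$. Then $V\le a_j\le\frac12(V+E)+E$. Hence $V\le3E$ and $j\ll E$.

We take as our blocks the roofs of the $p_m$ with $m\in\I$. There are at most $3E$ of them, and the corresponding moduli $a_{p_m}$ lie in $[2,3E]$. Let $R_m$ be the set of integers in $(r(p_m)-D_m,\,r(p_m)]$. For $m\in\I$ this is the set of right positions of the roof of $p_m$.

Since left positions do not decrease, $r(p_{m+1})\ge r(p_m)-D_m$ for all $m<k$. Also $r(p_0)=n$ and $r(p_k)-D_k=l(p_k)-1<j$. So $R_0,\dots,R_k$ cover $\{j,\dots,n\}$. By \eqref{basic}, the roofs miss at most $j+10KV\ll E$ right positions. This proves Theorem \ref{thm-det}. \qed

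\section{Proof of Theorem \ref{thm-inverse}}

We show that random parities make the array resistant, with the same constant $K$ however biased they are. The point is that most entries are sums, modulo $2$, of very many initial terms.

Attach to each location $p$ the polynomial $f_p:=x^{l(p)}(1+x)^{i(p)}\in\F_2[x]$. Reducing \eqref{rec} modulo $2$ shows that $a_p$ is congruent to the sum of those $a_j$ for which $x^j$ occurs in $f_p$. Let $w(f)$ be the number of monomials of $f$, and let $s(t)$ be the number of ones in the binary expansion of $t$.

\begin{lemma}[Weight bound \cite{mcj}]\label{lem-weight}
If $f\in\F_2[x]$ vanishes to order exactly $t$ at $x=1$, then $w(f)\ge2^{s(t)}$.
\end{lemma}

\begin{proof}
We induct on $t$, the case $t=0$ being clear. Write
$$f=f_0^2+xf_1^2=(f_0+f_1)^2+(1+x)f_1^2,$$
so that $w(f)=w(f_0)+w(f_1)$. The last two summands, when non-zero, vanish to even and odd order respectively, so $t$ is the smaller of their orders. If $t=2t'$, then $f_0+f_1$ has order $t'$, and $w(f)\ge w(f_0+f_1)\ge2^{s(t')}=2^{s(t)}$. If $t=2t'+1$, then $f_1$ has order $t'$ and $f_0+f_1$ has larger order. Hence $f_0$ also has order $t'$, and $w(f)\ge2\cdot2^{s(t')}=2^{s(t)}$.
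\end{proof}

Theorem \ref{thm-inverse} follows from Theorem \ref{thm-det}, with $E=n^\beta$, and the next proposition.

\begin{proposition}[Random parities give resistance]
Let $\gamma$, $\beta$ and $\xi_j$ be as in Theorem \ref{thm-inverse}. Almost surely, for all large $n$, every sequence $a_1,\dots,a_n$ of non-negative integers with $a_j\equiv\xi_j\pmod 2$ has an $n^\beta$-resistant array.
\end{proposition}

\begin{proof}
Choose $\gamma<\gamma'<1/2$ with $h(\gamma')<\beta$. Call a depth $t<n$ \emph{regular} if $s(t)\ge\gamma'\log_2n$. With $b:=\lceil\log_2n\rceil$, the number of irregular depths is at most
$$\sum_{v\le\gamma'b}\binom bv\le2^{h(\gamma')b}\le2n^{h(\gamma')} .$$
Call a location of $\nabla_n$ \emph{good} if its depth is regular and its value is even. This depends only on $\xi_1,\dots,\xi_n$.

Let $L:=\lceil16\log_2n\rceil$, and fix a ladder of $L$ locations at regular depths. Let $S$ be a non-empty subset of it. The depths in $S$ are distinct, so the order of $\sum_{p\in S}f_p$ at $x=1$ is the least of them. By Lemma \ref{lem-weight}, $\sum_{p\in S}a_p$ is congruent to a sum of at least $n^{\gamma'}$ distinct bits $\xi_j$ with $j\le n$. All but a bounded number of these satisfy $|\E(-1)^{\xi_j}|\le1-2n^{-\gamma}$. So for large $n$,
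$$\big|\E(-1)^{\sum_{p\in S}a_p}\big|\le\exp(-n^{\gamma'-\gamma})\le2^{-L}.$$
Expanding $\prod_p\frac12(1+(-1)^{a_p})$, we see that the whole ladder is good with probability at most $2^{1-L}$.

Next we count ladders. Given a location, at most $4x$ locations of smaller depth lie at distance $x$ from it. Moreover
$$1+\sum_{x\ge1}4x\cdot2^{-5\lambda(x)}=1+4(\zeta(4)-\zeta(5))=1.181\ldots<2^{1/4}.$$
Hence the sum of $2^{-5\cdot\mathrm{cost}}$ over all ladders of $L$ locations in $\nabla_n$ is at most $n^22^{L/4}$. At most $n^22^{3L/4}$ of them therefore have cost at most $L/10$. The probability that one of these consists of good locations is at most $2n^22^{-L/4}\le2n^{-2}$.

By the Borel--Cantelli lemma, almost surely, for all large $n$, every ladder of $L$ good locations costs more than $L/10$. Cutting into groups of $L$, we see that a ladder of $m'$ good locations with cost $c'$ has $m'\le10c'+L$.

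Now take any ladder, with $m$ locations, cost $c$ and $u$ non-zero values. Its depths are distinct, so the number $v$ of its locations that are not good is at most $u+2n^{h(\gamma')}$. Deleting them leaves a ladder of cost at most $c+2v$. Thus
$$m\le v+10(c+2v)+L\le21(c+u+n^\beta)$$
for large $n$, as required.
\end{proof}

\section{Proofs of Theorem \ref{thm-general} and Proposition \ref{prop-explicit}}

The quantities $\eps_n$ enter through the following special case of \cite[Lemma 3.11]{cht}.

\begin{lemma}[Separation]\label{lem-sep}
Let $d\ge2$, and fix all of $a_l,\dots,a_r$ except for one of the two end terms. The values of that term for which $d$ divides $a_{[l,r]}$ form a $2$-separated set.
\end{lemma}

\begin{proof}
By \eqref{rec}, $a_{[l,r]}$ is obtained from the free term by composing maps $x\mapsto|x-c|$ with fixed integers $c$. Such maps send consecutive integers to consecutive integers, and these cannot both be multiples of $d$.
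\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Choose $h(\gamma)<\beta'<\beta$ and put $E:=n^{\beta'}$. By (i), almost surely we have $a_j\le\delta_0j+E$ for all $j\le n$, once $n$ is large. By (iii), we may apply Theorem \ref{thm-inverse} with exponent $\beta'$ to the parities of the $a_j$. It thus suffices to show that, almost surely, a family of blocks as in that theorem exists for only finitely many $n$.

There are at most $(n^4+1)^{3E}$ choices for the blocks and their divisors. Fix one, and let $R$ be the set of right positions covered, so that $|R|\ge n-O(E)$. For each $r\in R$, choose a location $[l_r,r]$ in one of the blocks, and let $d_r$ be the divisor of that block. The event $d_r\mid a_{[l_r,r]}$ is determined by $a_1,\dots,a_r$. By Lemma \ref{lem-sep}, its probability conditional on $a_1,\dots,a_{r-1}$ is at most $1-\eps_r$. By (ii), the probability that all these events occur is at most
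$$\prod_{r\in R}(1-\eps_r)\le\exp(-n^\beta+O(E)).$$
The union bound gives a total probability of at most $\exp(-n^\beta+O(n^{\beta'}\log n))$. This is summable in $n$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-explicit}]
Fix a natural number $A$. Let $\mathcal B_n$ be the event that $a_{[1,n]}\ge2$ and $a_j\le j/5+A$ for all $j\le n$. It suffices to show that $\sum_n\P(\mathcal B_n)<\infty$ for each $A$.

On $\mathcal B_n$, take left steps $p_0=[1,n],p_1,\dots,p_k$ until $t(p_k)=0$. Put $d_m:=a_{p_m}$ and $H_m:=H(p_m)$. Put $x_m:=l(p_{m+1})-l(p_m)$ for $m<k$, and let $x_k$ be the number of zeroes at the left end of the last roof. The \emph{record} $(d_m,H_m,x_m)_{0\le m\le k}$ determines the locations $p_m$ and their roofs. It satisfies $2\le d_0<\dots<d_k$, $H_m\ge1$, $0\le x_m\le H_m$ and
$$\sum_mH_m=n,\qquad 5d_k\le1+5A+\sum_mx_m .$$

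Fix a record. Reveal first the terms in the interval $p_k$. Then, for $m=k-1,\dots,0$, enlarge the revealed interval from $p_{m+1}$ to $p_m$ one term at a time, first to the left and then to the right. Each of the $n$ terms, when revealed, is an end term of a roof location whose other terms are already known. By Lemma \ref{lem-sep}, the record occurs with probability at most $\prod_{j\le n}(1-\eps_j)=O(0.501^n)$.

To count records, put $w:=1.7$ and $\tau:=0.502$. Every record satisfies
$$1\le w^{1+5A}\tau^{-n}\prod_{m=0}^kw^{-5(d_m-d_{m-1})}\tau^{H_m}w^{x_m},$$
where $d_{-1}:=0$. Hence there are at most $w^{1+5A}\tau^{-n}\sum_{k\ge0}G^{k+1}$ records, where
$$G:=\sum_{e\ge1}w^{-5e}\sum_{H\ge1}\sum_{x=0}^H\tau^Hw^x=\frac1{w^5-1}\Big(\frac1{(1-\tau)(1-\tau w)}-1\Big)<0.97 .$$
Thus $\P(\mathcal B_n)=O((0.501/0.502)^n)$, with a constant independent of $n$.
\end{proof}

\section{Counterexamples}

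We now prove Theorem \ref{thm-counter}. Modulo $2$, the value $a_{[l,r]}$ is a linear form in which both $a_l$ and $a_r$ occur. So if the parities of the $a_n$ are independent fair bits, then so are the parities along the left diagonal, and along any segment.

\subsection{Isolated large terms}

For (a) and (b) we use the inequality
\begin{equation}\label{spike}
a_{[1,n]}\ge a_n-S_n,\qquad S_n:=\sum_{l=1}^{n-1}a_{[l,n-1]},
\end{equation}
which follows from \eqref{rec} as in the proof of \cite[Proposition 2.1]{cht}. Let $n_k:=2^{3^k}$ for $k\ge2$, let $b_n$ be independent bits, and let $0<\delta'<\min(\delta,1)$. Put $a_n:=b_n$, except that $a_{n_k}:=b_{n_k}+\lfloor\delta'n_k\rfloor$. For $n=n_k$, the terms of $S_n$ with $l\le n_{k-1}=n^{1/3}$ contribute $O(n^{2/3})$. The other terms are $0$ or $1$.

For (a), take $\delta'>1/2$ and fair bits $b_n$. Then $S_{n_k}/n_k\to1/2$ in probability.

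For (b), let $\P(b_n=1)=n^{-\gamma}$ if $n_k/\log n_k<n\le n_k$ for some $k$, and let $b_n$ be fair otherwise. Then $\eps_n=\P(b_n=1)$, so the conditions in (b) hold. Let $n=n_k$ and $l>n/\log n$. By Lucas' theorem, $a_{[l,n-1]}$ is the sum modulo $2$ of $2^{s(n-1-l)}$ biased bits, so
$$\E a_{[l,n-1]}\le2^{s(n-1-l)}(n/\log n)^{-\gamma}.$$
Fix $1/2<\gamma'<\gamma$. All but $o(n)$ integers $t<n$ have $s(t)\le\gamma'\log_2n$. Hence $\E S_{n_k}=o(n_k)$.

In both cases \eqref{spike} gives $\P(a_{[1,n_k]}\ge2)\to1$. So almost surely this event occurs for infinitely many $k$.

\subsection{Long stretches of multiples of three}

For (c), let $n_1:=2$ and $n_{k+1}:=4^{n_k}$. Let $a_n$ be uniform on $\{0,1\}$ if $n$ is one of the $n_k$, and uniform on $\{0,3\}$ otherwise. Then $\eps_{n_k}=1/2$, and all the parities are fair. By the Borel--Cantelli lemma, almost surely, for every large $k$ there are $n_k$ consecutive integers $n$ in $[n_k,n_{k+1})$ for which $a_{[1,n]}$ is even. Let $r$ be the last of them.

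If the Gilbreath property holds and $k$ is large, these entries all vanish. By \eqref{rec}, the equations $a_{[l,n-1]}=a_{[l,n]}=0$ imply $a_{[l+1,n]}=0$. Iterating, we get $a_{[n_k,r]}=0$. On the other hand $a_{[n_k,r]}\equiv\pm a_{n_k}\pmod3$, and almost surely $a_{n_k}=1$ for infinitely many $k$. So the Gilbreath property fails almost surely.

\subsection{A hidden common divisor}

For (d), we first construct a product of two-element sets on which the sixth row vanishes identically.

\begin{lemma}\label{lem-nil}
Suppose that $\omega_n\in\{3,5\}$ for odd $n$, and that $\omega_n$ lies in $\{1,5\}$, $\{3,7\}$, $\{0,6\}$, $\{2,8\}$ for $n\equiv0,2,4,6\pmod8$ respectively. Then the array of $(\omega_n)$ is zero at depth $6$.
\end{lemma}

\begin{proof}
For even $n$ write $\omega_n=c_n+\sigma_nv_n$, where $\sigma_n=\pm1$ and $(c_n,v_n)$ is $(3,2)$, $(5,2)$, $(3,3)$, $(5,3)$ in the four cases. Since $|c_n-\omega_{n\pm1}|\le2\le v_n$,
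$$|\omega_n-\omega_{n\pm1}|=v_n+\sigma_n(c_n-\omega_{n\pm1}).$$
So for even $n$ we have $\omega_{[n-1,n+1]}=|\omega_{n-1}-\omega_{n+1}|\in\{0,2\}$. For odd $n$, one of $c_{n-1}-\omega_n$ and $c_{n+1}-\omega_n$ is $0$ and the other is $\pm2$. Hence $\omega_{[n-1,n+1]}=|v_{n-1}-v_{n+1}\pm2|$. This equals $2$ if $n\equiv1\pmod4$, and lies in $\{1,3\}$ if $n\equiv3\pmod4$.

The row at depth $2$ therefore has the form $\dots,2,x,u,y,2,x',u',y',\dots$ with $x,y,x',y'\in\{0,2\}$ and $u,u'\in\{1,3\}$. Two rows further down, the triples $(2,x,u)$ and $(u,y,2)$ produce $1$, while $(x,u,y)$ and $(y,2,x')$ produce $0$ or $2$. Hence the row at depth $5$ consists of ones, and the next row is zero.
\end{proof}

Choose the $\omega_n$ uniformly from these sets, and let the $b_n$ be fair bits, all independently. Put $a_n:=999\,\omega_n+5b_n$. The parity of $a_n$ is fair. Moreover $a_n$ is uniform on four integers, whose differences include $5$ and one of $2\cdot999$, $4\cdot999$, $6\cdot999$. These two differences are coprime, so $\P(a_n\in r+d\Z)\le3/4$ for all $r$ and all $d\ge2$.

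Since $5\cdot2^6<999$, induction on the depth shows that for $i(p)\le6$ we have $a_p=999\,\omega_p+5e_p$ for some integer $e_p$ with $|e_p|\le2^{i(p)}$. By Lemma \ref{lem-nil}, all entries of depth at least $6$ are multiples of $5$. Almost surely infinitely many entries of the left diagonal are odd, and hence at least $5$. This proves (d), and with it Theorem \ref{thm-counter}. \qed

\end{document}
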